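\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The Exact Throughput-Reliability Tradeoff of Long MIMO Codes,\\ With and Without Receiver CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the quasi-static Rayleigh channel with $m$ transmit and $n$ receive antennas. We determine the largest number $M$ of messages that can be sent in $l$ channel uses with error probability $\epsilon$, up to a factor that tends to one as $l$ grows. Let $R$ be the outage capacity and $p=\min\{m,n\}$. If the receiver knows the channel, then $\log M=lR+\frac12\log l+K_c+o(1)$. If it does not, then $\log M=lR+\frac12\big(1-p(2m-p)\big)\log l+K_{nc}+o(1)$. Both constants are explicit. The earlier result was $\log M=lR+O(\log l)$ in both cases. Under a total power constraint, the expansions hold in each operating region of the throughput-reliability tradeoff. Under a covariance constraint, they hold at every rate and signal-to-noise ratio. We also show that codewords with orthogonal rows of equal energy are asymptotically optimal when the channel is unknown, but can lose an arbitrarily large factor when it is known.
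\end{abstract}

\section{Problem Formulation}

How many messages can an outage limited Multi-Input Multi-Output (MIMO) channel carry at a given signal-to-noise ratio (SNR), block length and error probability? The usual answer replaces the error probability by the outage probability. That substitution hides the effect of the block length and the value of channel state information (CSI) at the receiver. This paper computes both.

The channel has $m$ transmit and $n$ receive antennas and stays constant over a codeword of length $l$:
\begin{align}
Y=GX+W,\qquad G=\sqrt{\rho/m}\,H. \label{model}
\end{align}
Here $H\in\Cx^{n\times m}$ and $W\in\Cx^{n\times l}$ have independent $\mathcal{CN}(0,1)$ entries, and $\rho$ is the SNR. A code consists of $M$ equally likely codewords $X\in\Cx^{m\times l}$ with $\|X\|^2\le ml$, where $\|\cdot\|$ is the Frobenius norm. The transmitter does not know $G$. The receiver knows $G$ in the \emph{coherent} case and only its law in the \emph{noncoherent} case. We write $P_e^{c}(l,M)$ and $P_e^{nc}(l,M)$ for the least average error probabilities, and $M_c(l,\epsilon)$ and $M_{nc}(l,\epsilon)$ for the largest code sizes with error probability at most $\epsilon$. Logarithms are natural, and $p=\min\{m,n\}$.

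For $R>0$ the outage probability is \cite{Tel}
\begin{align*}
P_o(R,\rho)=\min_{Q\succeq0,\ \tr Q\le m}F(R,Q),\qquad F(R,Q)=\Pr\{\log\det(I+GQG^*)<R\}.
\end{align*}
Zheng and Tse \cite{ZT} showed that $P_e^c$ and $P_o$ have the same SNR exponent when $l\ge m+n-1$. Azarian and El Gamal \cite{AE} asked what a gain in SNR buys at a given operating point. Their throughput-reliability tradeoff states that
\begin{align*}
\log P_e^c=(m+n-2k-1)R-\big(mn-k(k+1)\big)\log\rho+o(\log\rho)
\end{align*}
in the operating region $k<R/\log\rho<k+1$, for $0\le k<p$. The block length does not appear at this precision. Its effect at a fixed SNR was bounded by Yang, Durisi, Koch and Polyanskiy, who work with the maximal error probability.

\begin{theorem}[\cite{YDKP}]\label{old}
If $\epsilon=P_o(R,\rho)$, the largest code size satisfies $\log M=lR+O(\log l)$, with or without receiver CSI.
\end{theorem}

There is no term of order $\sqrt l$. The whole difference between real codes and the outage approximation therefore lies in the remainder, and so does the whole value of receiver CSI. To our knowledge, even the coefficient of $\log l$ has not been determined for this MIMO channel. As for constant terms, the bounds of Moulin \cite{Mou} for memoryless channels leave a gap of one to a few nats.

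Two guesses about the remainder come naturally.
\begin{enumerate}
\item An unknown real parameter usually costs $\frac12\log l$ nats \cite{CB}. Since $G$ has $2mn$ of them, receiver CSI should be worth $mn\log l$ nats.
\item If $Q=I$ is the only minimizer of the outage probability, the best codewords should be \emph{white}, that is, $XX^*=lI$.
\end{enumerate}
The first guess is wrong for all $m$ and $n$. The second is right in the noncoherent case and can fail in the coherent case.

Section~\ref{main} states the exact tradeoff and outlines its proof. Section~\ref{apps} applies it to white codes and to the value of receiver CSI. Section~\ref{conc} lists what remains open. Complete proofs are in the Appendix.

\section{The Tradeoff at Large Block Length}\label{main}

Call the operating point $(R,\rho)$ \emph{regular} if, for some $c>0$,
\begin{align}
F(R,Q)\ge F(R,I)+c\|Q-I\|^2\quad\text{for all } Q\succeq 0 \text{ with }\tr Q\le m. \label{regular}
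\end{align}
In words, uniform power allocation is the unique and nondegenerate optimum. Theorem~\ref{thm:regular} below verifies this in every operating region.

The constants in our result are averages over the boundary of the outage set. Put
\begin{align*}
\Sigma=I+GG^*,\qquad C(G)=\log\det\Sigma,\qquad D=G^*\Sigma^{-1}G .
\end{align*}
Let $d_1\ge\dots\ge d_p$ be the nonzero eigenvalues of $D$, and let
\begin{align*}
\tau_1=\tr D,\qquad \tau_2=\tr D^2,\qquad V=2\tau_1-\tau_2 .
\end{align*}
Thus $V$ is the usual dispersion for a fixed $G$. For a function $h$ of $G$, define
\begin{align*}
\av{h}=\frac{d}{dR}\,\E\big[h(G);\,C(G)<R\big],\qquad f=\av{1},\qquad \E_R\,h=\av{h}/f .
\end{align*}
So $f>0$ is the density of $C(G)$ at $R$, and $\E_R$ is expectation given $C(G)=R$. A prime on $\av{h}$ denotes one more derivative in $R$.

On the real vector space of $m\times m$ Hermitian matrices, define the linear maps
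\begin{align*}
\Pi\Delta=\Delta-\frac{\tr\Delta}{m}I,\qquad
\cJ\Delta=D\Delta D+\frac{\tr\big((D-D^2)\Delta\big)}{V}\,(D-D^2).
\end{align*}
With $\gamma$ denoting Euler's constant, set
\begin{align}
\nu&=p(2m-p),\qquad \kappa=\big(\av{\tau_1^2-\tau_2/m}+\av{\tau_2-\tau_1^2/m}'\big)/f,\nonumber\\
K_0&=\tfrac12\log(2\pi e)-\gamma+\tfrac12\E_R\,\tau_1^2-\frac{\av{V}'}{2f},\nonumber\\
K(s)&=K_0+\tfrac12\E_R\log\big(V\det(\mathrm{Id}-\cJ+s\Pi\cJ)\big)-\tfrac12\kappa s,\qquad K_c=\max_{s\ge0}K(s),\label{Kc}\\
K_{nc}&=K_0+\frac\nu2-mR-(m-n)\,\E_R\sum_{j=1}^p\log d_j+\log\frac{\sqrt p\,\prod_{j=1}^p(m-j)!}{(2\pi)^{p/2}}.\label{Knc}
\end{align}

\begin{theorem}\label{thm:main}
Fix a regular point $(R,\rho)$, and let $\epsilon=P_o(R,\rho)$. As $l\to\infty$,
\begin{align}
\log M_c(l,\epsilon)&=lR+\tfrac12\log l+K_c+o(1),\label{Mc}\\
\log M_{nc}(l,\epsilon)&=lR+\tfrac{1-\nu}2\log l+K_{nc}+o(1).\label{Mnc}
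\end{align}
More precisely, let $(\alpha,K)$ be $(\frac12,K_c)$ in the coherent case and $(\frac{1-\nu}{2},K_{nc})$ in the noncoherent case. If $\log M=lR+\alpha\log l+t+o(1)$ for a fixed real $t$, then the least error probability is
\begin{align}
P_e(l,M)=P_o(R,\rho)+\frac{f\,(t-K)}{l}+o(1/l).\label{Pe}
\end{align}
\end{theorem}

\begin{proof}[Proof (Sketch)]
Only channels near the outage boundary affect the term of order $1/l$. Averaging over them reduces the problem to the first two moments of a few statistics of $X$ and $W$.

For achievability we evaluate the exact error probability of a random code, as Shannon did for the scalar channel \cite{Sh}. The noncoherent code uses isotropic white codewords, as in unitary space-time modulation \cite{HM}. The coherent code has $XX^*/l\approx I+\Delta/\sqrt l$, where $\Delta$ is a traceless Gaussian matrix of variance $s$.

For the converse we start from the meta-converse \cite{PPV}, which in effect treats the level sets of the likelihoods as disjoint. We show that these sets must overlap asymptotically as much as random ones, which produces the term $-\gamma$. The optimality condition for $s$ in \eqref{Kc} then shows that no codeword does better than the ensemble average.
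\end{proof}

The number $\nu$ is the real dimension of the set of channels that share the same $GG^*$. The receiver learns $GG^*$ from the sample covariance of $Y$ without decoding. It pays $\frac12\log l$ only for each of the other $\nu$ parameters.

The maximization in \eqref{Kc} also has a simple meaning. A receiver that knows $G$ can detect small changes in $XX^*$, so these changes can carry information. The determinant measures this gain, and $\kappa s/2$ is its price in extra outage. When $G$ is unknown, such changes cannot be told apart from the fading, and only the price remains.

The next result shows that Theorem~\ref{thm:main} applies at the points which the rule of thumb of \cite{AE} assigns to an operating region.

\begin{theorem}\label{thm:regular}
There is $\delta>0$, depending only on $m$ and $n$, such that $(R,\rho)$ is regular whenever
\begin{align}
\rho^k/\delta\le e^R\le\delta\rho^{k+1}\quad\text{for some integer } 0\le k<p. \label{region}
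\end{align}
For $k=0$ the left inequality is not needed. For $m=1$ every point is regular.
\end{theorem}

\begin{proof}[Proof (Sketch)]
Conditioned on an outage, $H^*H$ converges in law to a randomly rotated Wishart matrix of rank $k$. This gives an explicit limit for $F(R,Q)/F(R,I)$, which has a nondegenerate minimum at $I$.
\end{proof}

Regularity does not always hold. At high outage probabilities it can be better to switch some antennas off \cite{Tel,AHT}.

\section{Applications}\label{apps}

We first replace the total power constraint by the covariance constraint $XX^*\preceq lI$, which all white codes satisfy. No assumption on the operating point is then needed.

\begin{theorem}\label{thm:white}
(i) Under the constraint $XX^*\preceq lI$, Theorem~\ref{thm:main} holds for all $R>0$ and $\rho>0$, with $F(R,I)$ in place of $P_o$, with $K(0)$ in place of $K_c$, and with the same $K_{nc}$.

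(ii) Let $m\ge2$. If $\delta$ is small enough, then at all points satisfying \eqref{region},
\begin{align*}
K_c-K(0)\ge\frac{R}{2p}-c_{m,n},
\end{align*}
where $c_{m,n}$ depends only on $m$ and $n$.
\end{theorem}

By part (ii), the best coherent codes contain at least $e^{R/2p-c_{m,n}-o(1)}$ times as many codewords as the best white codes. This happens even though $Q=I$ is the only outage-optimal covariance.

Next we turn to receiver CSI. By Theorem~\ref{thm:main}, it multiplies the number of messages by
\begin{align*}
\frac{M_c(l,\epsilon)}{M_{nc}(l,\epsilon)}\sim e^{K_c-K_{nc}}\,l^{\nu/2}.
\end{align*}
For $n\ge m$ the exponent is $m^2/2$, however many receive antennas there are. In the $2\times2$ channel, for example, the best coherent code exceeds the outage capacity by about $\frac{\log l}{2l}$ nats per channel use. The best noncoherent code falls short of it by about $\frac{3\log l}{2l}$.

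If $p=1$, then $d_1=1-e^{-R}$ on the outage boundary, and $V\det(\mathrm{Id}-\cJ)=2d_1(1-d_1)$. Under the covariance constraint we obtain, for all $R$ and $\rho$,
\begin{align*}
\frac{M_c(l,\epsilon)}{M_{nc}(l,\epsilon)}\sim\frac{2\sqrt\pi}{(m-1)!\,(1-e^{-R})^{n-1}}\left(\frac{l\,(e^R-1)}{e}\right)^{m-1/2}.
\end{align*}
For $m=1$ the two power constraints are the same.

\section{Conclusions}\label{conc}

We have found the size of the best code for the outage limited MIMO channel up to a factor $1+o(1)$, with and without receiver CSI. Equivalently, we have found the gap between the error and outage probabilities up to $o(1/l)$.

The results concern the average error probability at a fixed operating point, and we do not claim uniformity in $\rho$. Under the total power constraint, we have not verified regularity in the transitions between operating regions, and the expansion at irregular points remains open. Channels with transmitter CSI are not treated.

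\section{Appendix}

In the first two subsections, $m,n,R,\rho$ are fixed, $l$ is large, and $L=\log l$. The letter $c$ denotes positive constants independent of $l$ and of the code. Hermitian matrices carry the inner product $\tr(AB)$, and $\varphi$ is the standard Gaussian density on that space. We write $\mathsf n_v$ for the density of $N(0,v)$. The variable $\sE$ is unit exponential and $\sU$ is uniform on $[0,1]$. They are independent of each other and of everything else, and $\E\log\sE=-\gamma$, $\E\log\sU=-1$.

We use two standard facts.
\begin{enumerate}
\item[(F1)] For $l\ge m+n$, an $n\times m$ corner $T$ of an $l\times l$ Haar unitary matrix has density $c_l\det(I-TT^*)^{l-m-n}$ on $\|T\|_\op<1$, with $c_l\sim(l/\pi)^{mn}$ \cite{Col}.
\item[(F2)] Let $\mathbf W$ be complex Wishart of fixed size, with identity covariance and $l-O(1)$ degrees of freedom. The density of $(\mathbf W-lI)/\sqrt l$ converges uniformly to $\varphi$. It equals $(1+o(1))\varphi$ uniformly on the ball of radius $L^3$. This follows from the Wishart density and Stirling's formula.
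\end{enumerate}

\subsection{Preliminary Lemmas}

The first lemma is a one-sided, approximate form of \v{S}id\'ak's inequality \cite{Sid}. The idea of replacing symmetry by centering comes from Nakamura and Tsuji \cite{NT}. Mulgund \cite{Mul} also treats half-spaces by tilting until they are centered.

\begin{lemma}\label{half}
There are absolute constants $q_0,c_0>0$ with the following property. If finitely many closed half-spaces have standard Gaussian measures $q_i\le q_0$, then the complement of their union has measure at least $\exp\big(-\sum_iq_i(1+c_0\sqrt{q_i})\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the Gaussian measure. For an open convex set $\mathcal K$ containing $0$, put $m(\mathcal K)=\inf_b\int_{\mathcal K}e^{b\cdot x}d\mathcal N$. This is at most $\mathcal N(\mathcal K)$, and it equals $1$ for the whole space. It suffices to prove
\begin{align*}
m(\mathcal K\setminus\mathcal D)\ge\big(1-q-O(q^{3/2})\big)\,m(\mathcal K)
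\end{align*}
for a half-space $\mathcal D=\{v\cdot x\ge t\}$, $\|v\|=1$, of small measure $q$.

The infimum defining $m(\mathcal K)$ is attained. Let $\mu$ be the corresponding tilted probability measure on $\mathcal K$. It has mean zero, and
\begin{align*}
m(\mathcal K\setminus\mathcal D)/m(\mathcal K)=\inf_b\E_\mu[e^{b\cdot x};\,x\notin\mathcal D].
\end{align*}

We first bound $q'=\mu(\mathcal D)$. Marginals of log-concave functions are log-concave \cite{Pre}, so the law of $v\cdot x$ has a log-concave density relative to the standard normal law. By the contraction theorem \cite{Caf}, it is the law of $\psi(\xi)$, where $\xi$ is standard normal and $\psi$ is increasing and $1$-Lipschitz. If $q'>0$, choose $z$ with $\psi(z)=t$. Then
\begin{align*}
t=\E[\psi(z)-\psi(\xi)]\le\E(z-\xi)_+=z+\E(\xi-z)_+ .
\end{align*}
For large $t$ this gives $z\ge t-1$, and then $t-z\le e^{-(t-1)^2/2}$. Hence $q'=\Pr\{\xi\ge z\}\le q+e^{-(t-1)^2}=q+O(q^{3/2})$.

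Now let $u=b\cdot x$ and $a=\E_\mu|u|=2\E_\mu u_+$. Since $u$ is log-concave, $(\E_\mu u^4)^{1/4}\le c_1a$ with an absolute constant $c_1$ \cite{Bor}. H\"older's inequality gives $\E_\mu[|u|;\mathcal D]\le c_1aq'^{3/4}\le a/4$. Using $e^u\ge1+u+u_+^2/2$, we get
\begin{align*}
\E_\mu[e^u;\mathcal D^c]\ge1-q'-c_1aq'^{3/4}+a^2/32\ge1-q'-8c_1^2q'^{3/2}.
\end{align*}
This is the required bound.
\end{proof}

Let $\sigma$ be the uniform probability measure on $\{U\in\Cx^{n\times l}:UU^*=I\}$. A \emph{cap} is a set $\{U:g(U\Phi^*)>b\}$. Here $\Phi\in\Cx^{m\times l}$ has orthonormal rows, and $g$ is either a real linear functional or the square root of a nonnegative quadratic form.

The next lemma bounds the measure of a union of caps. Such overlap questions go back to Erd\H{o}s, Few and Rogers \cite{EFR}. Hoehner and Kur \cite{HK} used \v{S}id\'ak's inequality for subexponentially many antipodal caps on a sphere. Our small measure-preserving perturbation is modeled on the arguments for extremal processes in \cite{RA,BL}.

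\begin{lemma}\label{caps}
There is a sequence $a_l\to0$ such that any family of at most $e^{2Rl}$ caps $\mathcal A_i$, each of measure at most $e^{-Rl/2}$, satisfies
\begin{align*}
\sigma\Big(\bigcup_i\mathcal A_i\Big)\le\E\min\{\lambda,\sE+a_l\},\qquad\lambda=\sum_i\sigma(\mathcal A_i).
\end{align*}
\end{lemma}

\begin{proof}
It suffices to prove
\begin{align}
\sigma\Big(\bigcup_i\mathcal A_i\Big)\le1-e^{-\lambda}+O(l^{-1/8}).\label{poisson}
\end{align}
Indeed, let $0<a\le1$. For $\lambda\le a$, $\E\min\{\lambda,\sE+a\}$ equals the union bound $\lambda$. For $\lambda>a$ it equals $a+1-e^{a-\lambda}\ge1-e^{-\lambda}+a^2/3$.

In \eqref{poisson} we may assume $\lambda\le l$. We may also discard the caps of measure below $e^{-(2R+1)l}$.

\emph{Tails of one cap.} Scale $g_i$ so that its maximum on $\|T\|_\op\le1$ is $1$, attained at $T_0$. Then $g_i$ is convex, positively homogeneous, and $1$-Lipschitz for $\|\cdot\|_\op$. With $T$ as in (F1), put $\pi_i(b)=\Pr\{g_i(T)>b\}$ and $\pi_i=\pi_i(b_i)$.

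We have $g_i>\eta$ on the open ball of radius $\eta$ about $2\eta T_0$. This ball has probability at least $c(1-9\eta^2)^{nl}$. For a small fixed $\eta$ that exceeds $e^{-Rl/2}$, so $\eta<b_i<1$. We claim that for $0\le h\le l^{-1/4}$,
\begin{align}
\pi_i(b_i+h)\le e^{-clh}\pi_i,\qquad\pi_i(b_i-h)\le\big(e^{O(lh)}+e^{-l}\big)\pi_i.\label{slopes}
\end{align}
To see this, substitute $T=(1\pm h/b_i)T'$ in (F1). With the plus sign, $\|T'\|_\op\ge\eta$ on the domain, so the density drops by a factor $e^{-clh}$, which absorbs the Jacobian. With the minus sign, first remove the event $\|T\|_\op>1-\eta'$. For a small fixed $\eta'$ it has probability at most $e^{-(2R+2)l}$. On what remains, the density changes by a factor $e^{O(lh)}$.

\emph{Perturbation.} Let $U\sim\sigma$, and let $Z_0$ be an independent $n\times l$ standard complex Gaussian matrix. Put
\begin{align*}
\theta=l^{-7/8},\qquad Z=Z_0(I-U^*U),\qquad U'=(I+\theta^2ZZ^*)^{-1/2}(U+\theta Z).
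\end{align*}
The event $\mathcal G=\{\|ZZ^*-lI\|_\op\le l^{5/8}\}$ fails with probability at most $e^{-cl^{1/4}}$. By right unitary invariance, $U'\sim\sigma$ and $U'$ is independent of $\mathcal G$. On $\mathcal G$,
\begin{align}
\|U'-r(U+\theta Z)\|_\op=O(l^{-9/8}),\qquad r=(1+l^{-3/4})^{-1/2}.\label{linear}
\end{align}

Write $T_i=U\Phi_i^*$ and $Z_i=Z\Phi_i^*$, and let the linear functional $g_i'$ be a subgradient of $g_i$ at $T_i$. With a large constant $c_2$, put
\begin{align*}
\beta_i=(b_i-c_2l^{-9/8})/r,\qquad\mathcal D_i=\{g_i(T_i)+\theta g_i'(Z_i)\ge\beta_i\}.
\end{align*}
Then $\beta_i\ge b_i+cl^{-3/4}$. Given $U$, the event $\mathcal D_i$ is defined by a linear inequality in $Z_0$.

Choose an $l\times m$ matrix $\Theta_i$ with orthonormal columns and $U\Theta_i=0$, whose range contains that of $(I-U^*U)\Phi_i^*$. Then $Z_0\Theta_i$ is a standard Gaussian matrix independent of $U$. Its norm $\xi_i$ is at least $\|Z_i\|$. We make four observations.

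\begin{enumerate}
\item Each of the events $\mathcal D_i$ and $\{U'\in\mathcal A_i\}\cap\mathcal G$ implies $g_i(T_i)>b_i-\theta\xi_i$. By \eqref{slopes}, the part of either event on which $\xi_i>l^{1/4}$ has probability at most
\begin{align*}
2\pi_i\,\E\big[e^{O(l^{1/8}\xi_i)};\,\xi_i>l^{1/4}\big]+\Pr\{\xi_i>l^{5/8}\}\le e^{-c\sqrt l}\pi_i .
\end{align*}

\item If $U'\in\mathcal A_i$, $\mathcal G$ holds and $\xi_i\le l^{1/4}$, then $\mathcal D_i$ holds. Indeed $g_i(T_i)\ge\eta/2$ in this case, so linearizing $g_i$ costs only $O(\theta^2\xi_i^2)=O(l^{-5/4})$, and \eqref{linear} applies.

\item By convexity, $\mathcal D_i\cap\mathcal G$ implies $g_i(U'\Phi_i^*)>b_i-O(l^{-9/8})$. The event $\mathcal D_i$ depends only on $(U,Z_0\Theta_i)$. Given these, with $\xi_i\le l^{1/4}$, the event $\mathcal G$ still fails with probability at most $e^{-cl^{1/4}}$. So observation 1 and \eqref{slopes} give $\Pr\{\mathcal D_i\}\le(1+O(l^{-1/8}))\pi_i$.

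\item Call $i$ \emph{heavy} if $g_i(T_i)>(b_i+\beta_i)/2$. By \eqref{slopes} this has probability at most $e^{-cl^{1/4}}\pi_i$. If $i$ is not heavy, then $\mathcal D_i$ requires $g_i'(Z_i)\ge cl^{1/8}$, so $\Pr\{\mathcal D_i\mid U\}\le e^{-cl^{1/4}}$.
\end{enumerate}

Given $U$, apply Lemma~\ref{half} to the indices that are not heavy. Then average over $U$ using Jensen's inequality. The four observations yield
\begin{align*}
\Pr\{\mathcal G\}\,\sigma\Big(\bigcup_i\mathcal A_i\Big)\le1-e^{-(1+O(l^{-1/8}))\lambda}+e^{-cl^{1/4}}\lambda,
\end{align*}
which proves \eqref{poisson}.
\end{proof}

We now insert this estimate into the meta-converse.

\begin{lemma}\label{meta}
Let $\log M=lR+O(L)$. Let $w_i$ be the output densities of at most $M$ codewords, either in the noncoherent channel or for a fixed $G$ with $\|G\|^2\le l$. If $q(y)>0$ depends only on $yy^*$, then
\begin{align*}
\int\max_iw_i\le M\Big(\int q+e^{-cl}\Big)+\sum_i\Pr_{Y\sim w_i}\Big\{\log\frac{w_i(Y)}{q(Y)}+\log\big((\sE+a_l)\sU\big)>\log M\Big\}.
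\end{align*}
\end{lemma}

\begin{proof}
Fix $yy^*$ and write $y=(yy^*)^{1/2}U$. Write the codewords as $X_i=(X_iX_i^*)^{1/2}\Phi_i$. Up to a term free of $U$, $\log w_i$ equals $2\operatorname{Re}\tr(yX_i^*G^*)$ for fixed $G$. In the noncoherent channel it equals $\tr\big(yX_i^*(\frac m\rho I+X_iX_i^*)^{-1}X_iy^*\big)$. In both cases the level sets $\{w_i>v\}$ are caps.

Let $\bar w=\max_i\int w_i\,d\sigma$. For $v>e^{Rl/2}\bar w$, Markov's inequality shows that Lemma~\ref{caps} applies. Hence
\begin{align*}
\int\max_iw_i\,d\sigma&\le e^{Rl/2}\bar w+\E\int_0^\infty\min\Big\{\sum_i\sigma\{w_i>v\},\,\sE+a_l\Big\}dv\\
&\le e^{Rl/2}\bar w+Mq+\sum_i\E\int\Big(w_i-\frac{Mq}{\sE+a_l}\Big)_+d\sigma .
\end{align*}
The second line splits the integral at $v=Mq/(\sE+a_l)$. Now integrate over $yy^*$ and use $(1-x)_+=\Pr\{\sU>x\}$.

It remains to check that $\int\bar w\,dy\le l^{O(1)}$. Replacing every $\Phi_i$ by $[I\ \,0]$ leaves $\bar w$ unchanged. The densities then differ only in the first $m$ columns of $y$. There they are Gaussian, with means of norm $O(l)$ and covariances between $I$ and $O(l)I$. Their supremum therefore has integral $l^{O(1)}$.
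\end{proof}

The last lemma averages over the fading. It carries the zero-dispersion argument of \cite{YDKP} to the next order. Let $G_Q=GQ^{1/2}$, and define $\av{\cdot}_Q$ as $\av{\cdot}$ with $G_Q$ in place of $G$.

The \emph{band} is the set $R/2\le C(G)\le2R$. A function $h$ on the band is \emph{tame} if $u\mapsto h(e^uG)$ and its first three derivatives are bounded there by a fixed power of $L$. Tame functions are taken to be zero outside the band.

\begin{lemma}\label{fade}
For tame $a$ and $b$, uniformly in $Q\ne0$,
\begin{align*}
\Pr\big\{lC(G_Q)+\sqrt l\,a(G_Q)+b(G_Q)\le lR\big\}=F(R,Q)-\frac{\av{a}_Q}{\sqrt l}-\frac{\av{b}_Q}{l}+\frac{\av{a^2}_Q'}{2l}+o(1/l).
\end{align*}
Moreover, given the direction $G/\|G\|$, the density of $C(G_Q)$ and its first two derivatives are uniformly bounded on $[R/2,2R]$.
\end{lemma}

\begin{proof}
The variable $u=\log\|G\|$ is independent of the direction, and its density has bounded derivatives. On the band, $dC/du=2\tau_1\ge2(1-e^{-R/2p})$, and all derivatives of $C$ in $u$ are bounded. This proves the second claim.

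Fix the direction. Let $\psi$ be the conditional density of $r=C(G_Q)$, and regard $a$ and $b$ as functions of $r$. The event in question is $r\le r^*$, where
\begin{align*}
r^*=R-\frac{a}{\sqrt l}+\frac{aa'-b}{l}+o(1/l)
\end{align*}
and all functions are evaluated at $R$. Thus $\int_R^{r^*}\psi=-\psi a/\sqrt l-\psi b/l+(\psi a^2)'/(2l)+o(1/l)$. Average over the direction.
\end{proof}

For fixed $\Delta$, expanding $\log\det(\Sigma+G\Delta G^*/\sqrt l)$ and applying Lemma~\ref{fade} gives
\begin{align}
F\Big(R,I+\frac{\Delta}{\sqrt l}\Big)=F(R,I)-\frac{\av{\tau_1}\tr\Delta}{m\sqrt l}+\frac{\av{\tr(D\Delta D\Delta)}+\av{(\tr D\Delta)^2}'}{2l}+o(1/l).\label{hess}
\end{align}
Here we used $\av{D}=\av{\tau_1}I/m$, which follows from unitary invariance. Summing over an orthonormal basis of traceless matrices shows that $\kappa f$ is the Laplacian of $F(R,\cdot)$ at $I$ in the traceless directions. At a regular point with $m\ge2$ we therefore have $\kappa>0$, and the maximum in \eqref{Kc} is attained at some $s^*$. For $m=1$, $K(s)$ is constant and we take $s^*=0$.

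\subsection{Proof of Theorem~\ref{thm:main}}

The least error probability is nondecreasing in $M$, so it suffices to prove \eqref{Pe}. Write a codeword as
\begin{align*}
X=\sqrt l\,Q^{1/2}\Phi,\qquad\Phi\Phi^*=I,\qquad Q=I+\Delta/\sqrt l,\qquad\tr\Delta\le0 .
\end{align*}
Define the noise statistics
\begin{align*}
N_1=\Phi W^*,\qquad N_2=(WW^*-lI)/\sqrt l,\qquad Z=N_2-N_1^*N_1/\sqrt l .
\end{align*}
Then $N_1$ is a standard Gaussian matrix. The matrix $Z$ is as in (F2), with $l-m$ degrees of freedom. The matrices $G,N_1,Z$ are independent.

The bounds $\|N_1\|,\|Z\|\le L$, $|\log\sE|,|\log\sU|\le L^2$ and $\|G\|^2\le l$ fail with probability smaller than any power of $1/l$. We assume them in all pointwise estimates and drop them when computing moments.

Let $\phi_\Sigma$ be the density of $l$ independent $\mathcal{CN}(0,\Sigma)$ columns, and put
\begin{align*}
q_1(y)=l^{-n^2-2}\sup\{\phi_{\Sigma'}(y):I\preceq\Sigma'\preceq e^{2R}I\}.
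\end{align*}
Rounding $\Sigma'$ upward to a grid of spacing $1/l$ reduces $\phi_{\Sigma'}$ by at most a constant factor. The grid has $O(l^{n^2})$ points, so $\int q_1=O(l^{-2})$.

\subsubsection*{Step 1: Codewords that are far from white}

Call a codeword \emph{far} if $\|\Delta\|>L^2$, and \emph{near} otherwise. The quantity $M(1-P_e)$ is at most $\int\max_iw_i$, averaged over $G$ in the coherent case. We bound the maximum by the sum of the maxima over the two classes.

For the far class we reveal $G$ to the receiver, which can only increase the integral. We then use
\begin{align*}
\int\max_iw_i\le M\int q_1+\sum_i\Pr_{Y\sim w_i}\{w_i>Mq_1\}.
\end{align*}
With $\Sigma_Q=I+G_QG_Q^*$, a direct computation gives $\log(w/\phi_{\Sigma_Q})=lC(G_Q)+\sqrt l\,a$, where
\begin{align*}
a=2\operatorname{Re}\tr(\Sigma_Q^{-1}G_QN_1)-\tr\big((I-\Sigma_Q^{-1})N_2\big).
\end{align*}
This function has mean zero over the noise. It is $O(L)$, and so are its derivatives along rays. Also $q_1\ge l^{-n^2-2}\phi_{\Sigma_Q}$ when $C(G_Q)\le2R$. Lemma~\ref{fade} and \eqref{regular} give
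\begin{align}
\Pr\{w\le Mq_1\}\ge F(R,Q)-O(L^2/l)\ge P_o+L/l\label{far}
\end{align}
for every far codeword. The case $Q=0$ is trivial.

\subsubsection*{Step 2: A common reduction}

In each case we will choose a matrix $G_0$ distributed as $G_{Q_0}$ for some $Q_0$. We will also choose functions $A$ and $B$ of $G_0$ and of variables independent of $G_0$. They will be tame on the band, with $B=O(L^4)$ there and $A=O(L^2)$ everywhere. Put $\cI=lC(G_0)+\sqrt lA$, and call the event $|\cI-lR|\le L^5$ the \emph{window}.

Let $\zeta$ be $\log\sE$ or $\log((\sE+a_l)\sU)$. Lemma~\ref{fade} gives
\begin{align}
\Pr\{\cI+B+\zeta\le lR+t+o(1)\}&=P_o+\frac fl\,(t-\E\zeta-\Psi)+o(1/l),\label{master}\\
f\Psi&=l\big(P_o-F(R,Q_0)\big)+\av{\sqrt l\,\E A+\E B}_{Q_0}-\tfrac12\av{\E A^2}_{Q_0}' .\nonumber
\end{align}
The inner expectations are taken with $G_0$ fixed.

\emph{Converse.} Suppose that $q$ is as in Lemma~\ref{meta}, that $\E\int q\le(f+o(1))/l$, and that uniformly over near codewords
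\begin{align}
\log\frac wq\le
\begin{cases}\cI+O(L)&\text{if }C(G_0)\le2R,\\ \cI+\alpha\log l+B+o(1)&\text{in the window.}\end{cases}\label{needC}
\end{align}
Take $\zeta=\log((\sE+a_l)\sU)$, so that $\E\zeta\to-\gamma-1$. The event in \eqref{master}, with a suitable $o(1)$, cannot occur above the window. In the window and below it, the event implies $\log(w/q)+\zeta\le\log M$. Lemma~\ref{meta} and \eqref{far} then give
\begin{align*}
P_e\ge P_o+\frac fl\big(t+\gamma+1-\sup\Psi\big)-\frac fl+o(1/l),
\end{align*}
where the supremum runs over all near matrices $X$. So the converse follows once $\Psi\le K+\gamma+o(1)$ uniformly.

\emph{Achievability.} Draw the codewords independently from an ensemble. Let $\Omega$ be the conditional probability that one competing codeword has likelihood at least that of the transmitted one. The average error probability is at most $1-\E(1-\Omega)^M\le\Pr\{M\Omega>\sE\}+1/M$. Suppose that
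\begin{align}
-\log\Omega\ge
\begin{cases}\cI-O(L^2)&\text{always,}\\ \cI+\alpha\log l+B-o(1)&\text{in the window.}\end{cases}\label{needA}
\end{align}
Then $M\Omega>\sE$ implies the event in \eqref{master} with $\zeta=\log\sE$. Hence $P_e\le P_o+f(t+\gamma-\Psi)/l+o(1/l)$. So achievability follows if $\lim\Psi$ can be made arbitrarily close to $K+\gamma$.

In both arguments the window estimates may fail on an event of probability $o(1/l)$.

\subsubsection*{Step 3: The coherent channel}

Take $G_0=G$ and $Q_0=I$. Put $\tilde G=\Sigma^{-1/2}G$ and
\begin{align*}
S&=\Sigma^{-1/2}(YY^*-l\Sigma)\Sigma^{-1/2}/\sqrt l\\
&=\tilde G\Delta\tilde G^*+\tilde GQ^{1/2}N_1\Sigma^{-1/2}+\Sigma^{-1/2}N_1^*Q^{1/2}\tilde G^*+\Sigma^{-1/2}N_2\Sigma^{-1/2},\\
A&=\tr S-\tr N_2 .
\end{align*}
Then $\log(w/\phi_\Sigma)=\cI$ exactly.

\emph{Moments.} Given $G$ and $\Delta$, the pair $(S,A)$ has mean $\cT\Delta=(\tilde G\Delta\tilde G^*,\tr D\Delta)$. Its covariance is $\Gamma_0+O(L^2/\sqrt l)$, where $\Gamma_0$ is the covariance at $Q=I$. The same error bound holds for derivatives in $G$. A functional $\tr(B_0S)+b_0A$ is free of noise only if $B_0+b_0I=b_0\Sigma$ and $b_0G=0$. So $\Gamma_0$ is positive definite on the band, which is compact.

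Let $\Gamma_s=\Gamma_0+s\cT\Pi\cT^*$, and let $\varphi_s$ be the centered Gaussian density with this covariance. Define
\begin{align*}
B_s=\log\varphi(S)-\log\varphi_s(S,A).
\end{align*}

Under the covariance $\Gamma_0+\cT\cT^*$, the matrix $S$ has identity covariance, because $\tilde G\tilde G^*+\Sigma^{-1}=I$. The variable
\begin{align*}
A-\tr\big((I-\Sigma^{-1})S\big)=\tr(\Sigma^{-1}S)-\tr N_2
\end{align*}
is then uncorrelated with $S$ and has variance $n-\tr\Sigma^{-2}=V$. Its mean given $\Delta$ is $\tr((D-D^2)\Delta)$. It follows that $\cT^*(\Gamma_0+\cT\cT^*)^{-1}\cT=\cJ$. Therefore $0\preceq\cJ\prec\mathrm{Id}$, and
\begin{align*}
\det\Gamma_s=V\det(\mathrm{Id}-\cJ+s\Pi\cJ).
\end{align*}
When $(S,A)$ is centered with covariance $\Gamma_s$, we obtain
\begin{align*}
\E\|S\|^2&=n^2-\tau_1^2+s(\tau_1^2-\tau_2/m),\qquad\E A^2=V+s(\tau_2-\tau_1^2/m),\\
\E B_s&=\tfrac12\log(2\pi e)+\tfrac12\big(n^2-\E\|S\|^2\big)+\tfrac12\log\det\Gamma_s .
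\end{align*}
With these moments,
\begin{align}
\big(\av{\E B_s}-\tfrac12\av{\E A^2}'\big)/f=K(s)+\gamma.\label{value}
\end{align}

\emph{Converse.} Take $B=B_{s^*}$. Outside the band let $q=q_1$. On the band let
\begin{align*}
q=q_1+\phi_\Sigma\,\frac{\varphi_{s^*}\big(S,\sqrt l\,(R-C(G))\big)}{\sqrt l\,\varphi(S)}\,\mathbf 1\{\|S\|\le L^3\}.
\end{align*}
By (F2), the second term has integral at most $(1+o(1))\,l^{-1/2}\,\mathsf n_v(\sqrt l(R-C(G)))$. Here $v=v(G)$ is the variance of $A$ under $\Gamma_{s^*}$, a smooth positive function on the band. Averaging along rays gives $\E\int q\le(f+o(1))/l$. In the window $\sqrt l(R-C(G))=A+O(L^5/\sqrt l)$, so \eqref{needC} holds.

The function $B$ is a constant plus a quadratic form in $(S,A)$. Hence, uniformly over near codewords,
\begin{align}
\Psi=\frac{\sqrt l\,\av{\tau_1}}{mf}\tr\Delta+\psi_0+\psi_1\|\Pi\Delta\|^2+\psi_2(\tr\Delta)^2+o(1),\label{quad}
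\end{align}
with constants $\psi_0,\psi_1,\psi_2$. The quadratic part has this form because it is invariant under unitary conjugation of $\Delta$. Since $-\sqrt mL^2\le\tr\Delta\le0$, the two terms in $\tr\Delta$ have a nonpositive sum.

Average $\psi_0+\psi_1\|\Pi\Delta\|^2$ over $\Delta\sim N(0,s\Pi)$ and compare with \eqref{value}. For every $s\ge0$ this gives
\begin{align*}
\psi_0+\psi_1(m^2-1)s=K(s)+\gamma+\E_R\,\mathrm{KL}(\varphi_s\,\|\,\varphi_{s^*}).
\end{align*}
The divergence is $O((s-s^*)^2)$. So the left side is the tangent line of $K(s)+\gamma$ at its maximizer $s^*$. Its slope is zero if $s^*>0$, and nonpositive if $s^*=0$. In either case $\psi_0=K_c+\gamma$ and $\psi_1\|\Pi\Delta\|^2\le0$. Thus $\Psi\le K_c+\gamma+o(1)$.

\emph{Achievability.} Fix $s\ge0$. Take $\Phi$ uniform and $\Delta=\sqrt s\,\Delta_0-\Upsilon/l$. Here $\Delta_0\sim N(0,\Pi)$ is conditioned on $\|\Delta_0\|\le L$, $\Upsilon$ is uniform on $\{0\preceq\Upsilon\preceq I\}$, and all three are independent. These codewords satisfy the power constraint.

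The density of $\Delta$ is $O(l^{m^2})$. For an i.i.d.\ Gaussian codeword, the density of $\Delta$ on the same set is at least $e^{-O(L^2)}$ by (F2). So the output density of our ensemble is at most $e^{O(L^2)}\phi_\Sigma$. Markov's inequality gives the first line of \eqref{needA}.

Let $p_l$ be the density of $(S,A)$ given $G$. We claim that, on the band, $p_l$ is bounded and converges to $\varphi_s$ locally uniformly in $(G,S,A)$. To see this, replace the coordinate $A$ by
\begin{align*}
u=\tr(\Sigma S)-\tr N_2=\tr(G\Delta G^*)+2\operatorname{Re}\tr(GQ^{1/2}N_1).
\end{align*}
Given $\Delta$, this is normal, with variance bounded above and below. Given $\Delta$ and $N_1$, the matrix $S$ is a translate of $\Sigma^{-1/2}Z\Sigma^{-1/2}$. The density of $(S,u)$ is the product of these two conditional densities, averaged over $\Delta$ and over the component of $N_1$ independent of $u$. Both factors are bounded. By (F2) they converge along every convergent sequence of arguments $(G,S,u)$. Dominated convergence proves the claim.

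Let $\varphi^{(l)}$ be the density of $S$ under $\phi_\Sigma$. For a competing codeword with density $w'$, define $a$ by $w'(Y)=\phi_\Sigma(Y)e^{lC(G)+\sqrt la}$. By unitary invariance, the law of $a$ given $Y$ depends only on $S$. By a change of measure, its density is $e^{-lC(G)-\sqrt la}\,p_l(S,a)/\varphi^{(l)}(S)$. Integrating over $a\ge A$ gives
\begin{align*}
\Omega=\frac{e^{-\cI}}{\sqrt l\,\varphi^{(l)}(S)}\int_0^\infty e^{-v}p_l\big(S,A+v/\sqrt l\big)\,dv .
\end{align*}

Fix $\eta>0$. For large $l$ the integral is at most $\varphi_s(S,A)+\eta+\chi(\eta S,\eta A)$. Here $\chi\ge0$ is a fixed smooth function that vanishes on the unit ball and equals a large constant outside a smaller-than-double dilate of it. By (F2), the second line of \eqref{needA} holds if $B$ is $B_s$ with this majorant in place of $\varphi_s$.

The logarithm of the majorant is bounded and smooth, and $\sqrt l\,\E A=O(l^{-1/2})$. Let $l\to\infty$, and then $\eta\to0$ by dominated convergence. By \eqref{value}, $\Psi$ tends to $K(s)+\gamma$. Taking $s=s^*$ completes the coherent case.

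\subsubsection*{Step 4: The noncoherent channel}

Take $G_0=Y\Phi^*/\sqrt l=GQ^{1/2}+N_1^*/\sqrt l$. It is independent of $Z$, and $Q_0=Q+\frac m{\rho l}I$. From now on $\Sigma,C,d_j,\tau_j$ refer to $G_0$. Put
\begin{align*}
\hat\Sigma=YY^*/l=\Sigma+Z/\sqrt l,\qquad A=-\tr\big((I-\Sigma^{-1})Z\big).
\end{align*}
The likelihood of the transmitted codeword is
\begin{align}
w(Y)=\pi^{-nl}\det\big(I+\tfrac{\rho l}mQ\big)^{-n}\exp\Big(-nl-\sqrt l\tr Z-\tfrac m\rho\tr(G_0Q_0^{-1}G_0^*)\Big).\label{wnc}
\end{align}
Hence $\log(w/\phi_\Sigma)\le\cI$, and the first line of \eqref{needC} holds for any $q\ge q_1$. For a near codeword with $G_0$ in the band, \eqref{wnc} also shows that $w(Y)$ is $1+o(1)$ times the likelihood of the white codeword $\sqrt l\,\Phi$.

Our ensemble consists of the codewords $\sqrt l\,\Phi'$ with $\Phi'$ uniform. Let $\bar p$ be its output density. Put $\theta=\rho l/(m+\rho l)$ and $\Lambda=\theta\hat\Sigma$. The likelihood of $\sqrt l\,\Phi'$ is $e^{J'}$ times a function of $\hat\Sigma$, where
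\begin{align*}
J'=l\tr(\Lambda TT^*),\qquad T=(YY^*)^{-1/2}Y\Phi'^* .
\end{align*}
For $\Phi'=\Phi$ the exponent is $J=\theta l\|G_0\|^2$. For an independent $\Phi'$, the matrix $T$ has the law in (F1). With $Y$ fixed, $\Omega=\Pr\{J'\ge J\}$. Likewise, $i=J-\log\E e^{J'}$ is the logarithm of the likelihood of $\sqrt l\,\Phi$ divided by $\bar p(Y)$.

For $N\succ0$ we have $\log\det N-\tr(\hat\Sigma N)\le-n-\log\det\hat\Sigma$. Apply this with $N=I-TT^*$. Chernoff's bound and (F1) then give
\begin{align*}
\Omega\le l^{O(1)}\exp\Big(-(l-m-n)\big(\log\det\hat\Sigma-\tr Z/\sqrt l\big)\Big)=e^{-\cI+O(L^2)} .
\end{align*}
This is the first line of \eqref{needA}.

Call a direction \emph{bad} if the ratio of the $p$th to the largest eigenvalue of $G_0G_0^*$ is below $L^{-6}$. By the Wishart density, bad directions have probability $O(L^{-6})$. Given the direction, the window has probability $O(L^5/l)$ by Lemma~\ref{fade}. So the bad part of the window has probability $o(1/l)$. We set $B=0$ in bad directions, and from now on work in the band with $d_p\ge cL^{-6}$.

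\emph{Evaluation of $i$.} By invariance, take $\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2)$, where $\Lambda_1$ holds the $p$ largest eigenvalues. Then $\Lambda_2=I+O(L/\sqrt l)$. Let $T_1$ be the first $p$ rows of $T$. By (F1), $\tilde D=T_1T_1^*$ has the matrix beta density proportional to $\det\tilde D^{m-p}\det(I-\tilde D)^{l-m-p}$.

If $n>p$, then $p=m$, and the other rows of $T$ are $T_2(I-T_1^*T_1)^{1/2}$. Here $T_2$ is independent of $T_1$ and has density proportional to $\det(I-T_2T_2^*)^{l-m-n}$. So, in law,
\begin{gather*}
J'=l\tr\Lambda_1-l\tr N+\xi,\\
N=\Lambda_1^{1/2}(I-\tilde D)\Lambda_1^{1/2},\qquad\xi=l\tr\big(\Lambda_2T_2(I-\tilde D)T_2^*\big),
\end{gather*}
with $\xi=0$ if $n=p$. Change variables from $\tilde D$ to $N$. For $h\ge0$ we get
\begin{align}
\E\big[e^{J'}h(J')\big]=z_l\,\frac{e^{l\tr\Lambda_1}}{\det\Lambda_1^{l-m}}\;\hat\E\big[\det\tilde D^{m-p}\,e^{\xi}h(J');\,\tilde D\succ0\big].\label{tilt}
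\end{align}
Under $\hat\E$, the matrix $lN$ is Wishart with $l-m$ degrees of freedom and is independent of $T_2$. The beta and Wishart normalizations combine to give
\begin{align*}
z_l=l^{-p(l-m)}\prod_{j=1}^p\frac{(l-j)!}{(m-j)!}\sim z\,l^{\nu/2}e^{-pl},\qquad z=\frac{(2\pi)^{p/2}}{\prod_{j=1}^p(m-j)!}.
\end{align*}

The event $\|N-I\|>l^{-1/4}$ has probability at most $e^{-c\sqrt l}$ under $\hat\E$. For every $\tilde D\succ0$, the inequality $\log(1-x)\le-x-x^2/2$ gives $\E_{T_2}e^\xi\le e^{O(L^2)}$. So this event contributes at most $e^{-c\sqrt l}\sup h$ to the last factor of \eqref{tilt}.

Off this event, $\tilde D=D_1+O(l^{-1/4})$ with $D_1=\operatorname{diag}(d_j)$. Hence $\xi$ lies between the two variables $\xi_\pm=l\tr\big(T_2(I-D_1\pm c_3l^{-1/4}I)T_2^*\big)$, for a suitable constant $c_3$. These are independent of $N$.

The density of $\sqrt{l-m-n}\;T_2$ is at most $1+o(1)$ times the standard Gaussian density. It is asymptotic to that density where $l\|T_2\|^2\le L^7$. Gaussian integration therefore gives
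\begin{align*}
\E e^{\xi_\pm}=(1+o(1))\det D_1^{-(n-p)},
\end{align*}
and all but a fraction $o(1)$ of this comes from $l\|T_2\|^2\le L^7$.

Define $u$ by $\sqrt l\,u=l\tr\Lambda_1-J-pl$. Taking $h=1$ in \eqref{tilt} gives
\begin{align}
i=(l-m)\log\det\Lambda_1-\sqrt l\,u-\tfrac\nu2\log l-\log z-(m-n)\sum_j\log d_j+o(1).\label{info}
\end{align}

\emph{Evaluation of $\Omega$.} Now take $h(x)=e^{-x}\mathbf 1\{x\ge J\}$. For fixed $N$, the product $e^\xi h(J')$ is nondecreasing in $\xi$, so we may replace $\xi$ by $\xi_+$. The variable $l\tr N$ has a gamma density $g_l$, and $\sqrt l\,g_l(pl+\sqrt l\,x)\to\mathsf n_p(x)$ uniformly. Averaging $e^{\xi_+}h(J')$ over $l\tr N$ gives
\begin{align*}
e^{\xi_+-J}\int_0^\infty e^{-v}g_l\big(pl+\sqrt l\,u+\xi_+-v\big)\,dv .
\end{align*}
Averaging over $T_2$ and comparing with the case $h=1$, we find
\begin{align}
\Omega\le e^{-i}\big(\mathsf n_p(u)+o(1)\big)/\sqrt l.\label{omega}
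\end{align}

\emph{Expansion in the noise.} Let $P$ be the projection on the range of $G_0$, and $P^\perp=I-P$. The $p$ largest eigenvalues of $\Sigma$ exceed $1$ by at least $cL^{-6}$, while $\hat\Sigma-\Sigma=O(L/\sqrt l)$. First-order perturbation gives
\begin{align}
u=\tr(PZ)+O(L^8/\sqrt l),\qquad\sqrt l\,(\log\det\Lambda_1-C)=\tr(P\Sigma^{-1}Z)+o(1).\label{first}
\end{align}

Let $h_0(x)=\log x-x+1$ near those $p$ eigenvalues, and $h_0=0$ near $1$. Then
\begin{align*}
l\log\det\Lambda_1-\sqrt l\,u=l\big(\tr h_0(\hat\Sigma)+\|G_0\|^2\big)+o(1),
\end{align*}
because the two terms of first order in $1-\theta$ cancel. The divided difference of $h_0'$ at eigenvalues $x,y$ of $\Sigma$ is $-1/(xy)$, except that it is $0$ when $x=y=1$. Expanding $\tr h_0$ to second order gives
\begin{align}
l\log\det\Lambda_1-\sqrt l\,u=\cI-\tfrac12\tr(\Sigma^{-1}Z\Sigma^{-1}Z)+\tfrac12\|P^\perp ZP^\perp\|^2+o(1).\label{second}
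\end{align}
The remainder is $O(L^{O(1)}/\sqrt l)$. We therefore define
\begin{align*}
B={}&-\tfrac12\tr(\Sigma^{-1}Z\Sigma^{-1}Z)+\tfrac12\|P^\perp ZP^\perp\|^2-\log\mathsf n_p(\tr PZ)\\
&-mC-\log z-(m-n)\sum_j\log d_j .
\end{align*}

For achievability, replace $\mathsf n_p$ in $B$ by $\mathsf n_p+\eta$. Then \eqref{info}--\eqref{second} give the second line of \eqref{needA}. As in Step 3, the effect of $\eta$ on $\lim\Psi$ vanishes as $\eta\to0$.

For the converse, take
\begin{align*}
q=q_1+l^{-1/2}\,\bar p\;\mathsf n_p\big(\sqrt l\,(\log\det\Lambda_1-R)\big).
\end{align*}
In the window, \eqref{second} shows that the argument of $\mathsf n_p$ is $u+O(L^5/\sqrt l)$. So the second line of \eqref{needC} holds.

The integral of $q-q_1$ is an expectation under the white ensemble. Given $Z$ and a good direction, \eqref{first} shows that it equals $1/l$ times the conditional density of $C$ at $R$, up to $o(1/l)$. In every direction $\log\det\Lambda_1=C+O(L/\sqrt l)$. So values of $C$ outside the band are negligible, and bad directions contribute $O(L^{-5}/l)$. Thus $\int q=(f+o(1))/l$.

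\emph{The constant.} We have $\E Z=-mI/\sqrt l$, and the covariance of $Z$ is $1-m/l$ times the identity. Hence $\sqrt l\,\E A=m\tau_1$, $\E A^2=\tau_2+o(1)$, and in good directions
\begin{align*}
\E B=\tfrac12(n-p)^2-\tfrac12(n-\tau_1)^2+\tfrac12\log(2\pi ep)-mC-\log z-(m-n)\sum_j\log d_j+o(1).
\end{align*}
Since $\E_R|\log d_p|<\infty$, omitting the bad directions changes $\av{\E B}$ by $o(1)$. On the band, the densities of $G_0$ and $G$ and their derivatives differ by $O(L^2/\sqrt l)$. So we may replace $\av{\cdot}_{Q_0}$ by $\av{\cdot}$.

By smoothness of $F$ and \eqref{hess},
\begin{align*}
l\big(P_o-F(R,Q_0)\big)=l\big(P_o-F(R,Q)\big)+\tfrac m\rho\av{\tau_1}+o(1).
\end{align*}
The first term on the right is nonpositive, and it is zero for white codewords.

To rewrite the second term, note that $G+N_1^*/\sqrt l$ has the law of $(1+\frac m{\rho l})^{1/2}G$. Write $C(G+N_1^*/\sqrt l)=C(G)+a/\sqrt l+b/l+\cdots$. Then $\E a=0$, $\E a^2=2(\tau_1-\tau_2)$ and $\E b=(m-\tau_1)(n-\tau_1)$. Comparing Lemma~\ref{fade} with \eqref{hess} gives
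\begin{align*}
\tfrac m\rho\av{\tau_1}=\av{(m-\tau_1)(n-\tau_1)}-\av{\tau_1-\tau_2}' .
\end{align*}
Finally, $\tau_1-\tau_2+\tau_2/2=V/2$, and since $p$ equals $m$ or $n$,
\begin{align*}
(m-\tau_1)(n-\tau_1)+m\tau_1-\tfrac12(n-\tau_1)^2+\tfrac12(n-p)^2=\tfrac12\tau_1^2+\tfrac\nu2 .
\end{align*}
Collecting terms gives $\Psi\le K_{nc}+\gamma+o(1)$ for all near codewords, with equality for white ones. This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:regular}}

The function $F(R,\cdot)$ is nonincreasing in the matrix order. By \eqref{hess}, its gradient at $I$ is a negative multiple of $I$. This settles $m=1$.

In general, fix $k$ and take a sequence of points satisfying \eqref{region} with $\delta\to0$. It suffices to show that these points are eventually regular. We first find the limit law of $H^*H$ given the outage event $C(G)<R$. For $k=0$ this event forces $H\to0$, so assume $k\ge1$.

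The nonzero eigenvalues $\mu_1\ge\dots\ge\mu_p$ of $H^*H$ have density proportional to
\begin{align*}
\prod_j\mu_j^{|m-n|}e^{-\mu_j}\prod_{i<j}(\mu_i-\mu_j)^2 .
\end{align*}
Put $\varrho=\rho/m$ and $c_k=m+n-2k-1$. Let $v(x)$ be the integral of $\prod_j\lambda_j^{|m-n|}\prod_{i<j}(\lambda_i-\lambda_j)^2$ over the set $\lambda_{k+1}\ge\dots\ge\lambda_p\ge0$, $\prod_{j>k}(1+\lambda_j)<x$.

Integrate over $\lambda_{k+1}$ first. This produces a factor of at most $c_k^{-1}x^{c_k}\prod_{j>k+1}(1+\lambda_j)^{-c_k}$, with asymptotic equality as $x\to\infty$. The remaining polynomial has degree $c_k-3$ in each variable. So $v(x)/x^{c_k}$ is bounded and has a positive limit.

Now fix $\mu_1,\dots,\mu_k$, and put $\lambda_j=\varrho\mu_j$ and $x=e^R/\prod_{j\le k}(1+\varrho\mu_j)$. By \eqref{region}, $x\to\infty$ and $x/\varrho\to0$. So on the outage event the other eigenvalues tend to zero. Up to normalization, the conditional density of $\mu_1,\dots,\mu_k$ is bounded by, and asymptotic to,
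\begin{align*}
v(x)\prod_{j\le k}\mu_j^{c_k+1}e^{-\mu_j}\prod_{i<j\le k}(\mu_i-\mu_j)^2 .
\end{align*}
By dominated convergence, the limit density is proportional to $\prod_j\mu_je^{-\mu_j}\prod_{i<j}(\mu_i-\mu_j)^2$. Thus $H^*H$ converges in law to $U_1\mathbf WU_1^*$. Here $\mathbf W$ is $k\times k$ Wishart with $k+1$ degrees of freedom, and $U_1$ is the first $k$ columns of an independent Haar unitary matrix $[U_1\ U_2]$. This description also covers $k=0$.

For $Q\succ0$, a change of variables gives
\begin{align*}
\frac{F(R,Q)}{F(R,I)}=\det Q^{-n}\;\E\big[e^{-\tr H(Q^{-1}-I)H^*}\,\big|\,C(G)<R\big].
\end{align*}
The outage set is star-shaped, so conditioning on it makes $\|H\|^2$ stochastically smaller. The integrand and its derivatives in $Q$ are therefore uniformly integrable. Hence the ratio converges with all its derivatives, locally uniformly, to
\begin{align*}
F_k(Q)&=\det Q^{-n}\,\E\det(U_1^*Q^{-1}U_1)^{-(k+1)}\\
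&=\det Q^{-(n-k-1)}\,\E\det(U_2^*QU_2)^{-(k+1)} .
\end{align*}
The second form follows from Jacobi's identity for complementary minors.

For $0<x\le m+1$ we have $-\log x\ge1-x+c(x-1)^2$. With Jensen's inequality, this gives
\begin{align}
\log F_k(Q)\ge-\frac{mn-k(k+1)}{m}\tr(Q-I)+c\|Q-I\|^2\label{limit}
\end{align}
for $0\prec Q\preceq(m+1)I$. We used that $n-k-1\ge0$, and that $\E\|U_2^*\Delta U_2\|^2$ is a positive definite form because $k<m$.

Equality holds in \eqref{limit} at $Q=I$, so $\log F_k$ has a positive definite Hessian there. By convergence of derivatives and the sign of the gradient, \eqref{regular} eventually holds on a fixed neighborhood of $I$. For feasible $Q$ outside this neighborhood, use $F(R,Q)\ge F(R,Q+\eta I)$ with a small fixed $\eta$. By \eqref{limit}, this is eventually at least $(1+c)F(R,I)$.\qed

\subsection{Proof of Theorem~\ref{thm:white}}

(i) For $0\preceq Q\preceq I$ and a small fixed $\eta$, monotonicity and \eqref{hess} give
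\begin{align*}
F(R,Q)\ge F\big(R,I-\eta(I-Q)\big)\ge F(R,I)+c\tr(I-Q).
\end{align*}
So \eqref{regular} holds on the new feasible set, for every $R$ and $\rho$. Steps 1, 2 and 4 are unchanged.

In Step 3 use $s^*=0$. The ensemble with $s=0$ satisfies $XX^*\preceq lI$. In \eqref{quad} we have $\psi_0=K(0)+\gamma$ by \eqref{value}. Since $\Delta\preceq0$, we have $\|\Delta\|\le|\tr\Delta|$, so the linear term absorbs both quadratic terms. Hence $\Psi\le K(0)+\gamma+o(1)$.

(ii) We have $f\ge\av{\tau_1}/p$, and $\av{\tau_1}=-\frac{d}{dx}F(R,xI)\big|_{x=1}$. By the previous proof, $\av{\tau_1}/F(R,I)\to mn-k(k+1)>0$ as $\delta\to0$. The second derivatives of $F(R,\cdot)/F(R,I)$ at $I$ stay bounded. So for small $\delta$, $\kappa$ is bounded in terms of $m$ and $n$.

Let $v$ be a unit eigenvector of $D$ for $d_1$. Then $\cJ$ dominates $d_1^2$ times the projection on $vv^*$, and $\|\Pi(vv^*)\|^2=1-1/m\ge\frac12$. The function $x/(1-x)$ is operator monotone on $[0,1)$. Therefore
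\begin{align*}
\frac{\det(\mathrm{Id}-\cJ+\Pi\cJ)}{\det(\mathrm{Id}-\cJ)}\ge1+\tr\big(\Pi\cJ(\mathrm{Id}-\cJ)^{-1}\big)\ge1+\frac{d_1^2}{2(1-d_1^2)}\ge\frac1{4(1-d_1)}.
\end{align*}
On the outage boundary $1-d_1\le e^{-R/p}$. Hence $K_c-K(0)\ge K(1)-K(0)\ge R/(2p)-\log2-\kappa/2$.\qed

\begin{thebibliography}{99}
\bibitem{Tel} E.~Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol.~10, 1999.
\bibitem{ZT} L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{AE} K.~Azarian and H.~El~Gamal, ``The throughput-reliability tradeoff in MIMO channels,'' arXiv:cs/0509021, 2005.
\bibitem{YDKP} W.~Yang, G.~Durisi, T.~Koch and Y.~Polyanskiy, ``Quasi-static multiple-antenna fading channels at finite blocklength,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
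\bibitem{Mou} P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{CB} B.~S. Clarke and A.~R. Barron, ``Information-theoretic asymptotics of Bayes methods,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, 1990.
\bibitem{Sh} C.~E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, 1959.
\bibitem{HM} B.~M. Hochwald and T.~L. Marzetta, ``Unitary space-time modulation for multiple-antenna communications in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{AHT} E.~Abbe, S.-L. Huang and E.~Telatar, ``Proof of the outage probability conjecture for MISO channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
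\bibitem{Col} B.~Collins, ``Product of random projections, Jacobi ensembles and universality problems arising from free probability,'' \emph{Probab. Theory Related Fields}, vol.~133, 2005.
\bibitem{Sid} Z.~\v{S}id\'ak, ``Rectangular confidence regions for the means of multivariate normal distributions,'' \emph{J. Amer. Statist. Assoc.}, vol.~62, 1967.
\bibitem{NT} S.~Nakamura and H.~Tsuji, ``The Gaussian correlation inequality for centered convex sets and the case of equality,'' preprint, 2025.
\bibitem{Mul} A.~Mulgund, ``Stochastic domination of Gaussian maxima: A resolution of the weak simplex conjecture,'' arXiv:2607.14087, 2026.
\bibitem{Pre} A.~Pr\'ekopa, ``On logarithmic concave measures and functions,'' \emph{Acta Sci. Math. (Szeged)}, vol.~34, 1973.
\bibitem{Caf} L.~A. Caffarelli, ``Monotonicity properties of optimal transportation and the FKG and related inequalities,'' \emph{Comm. Math. Phys.}, vol.~214, 2000.
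\bibitem{Bor} C.~Borell, ``Convex measures on locally convex spaces,'' \emph{Ark. Mat.}, vol.~12, 1974.
\bibitem{EFR} P.~Erd\H{o}s, L.~Few and C.~A. Rogers, ``The amount of overlapping in partial coverings of space by equal spheres,'' \emph{Mathematika}, vol.~11, 1964.
\bibitem{HK} S.~Hoehner and G.~Kur, ``On the optimality of random partial sphere coverings in high dimensions,'' arXiv:2501.10607.
\bibitem{RA} A.~Ruzmaikina and M.~Aizenman, ``Characterization of invariant measures at the leading edge for competing particle systems,'' \emph{Ann. Probab.}, vol.~33, 2005.
\bibitem{BL} M.~Biskup and O.~Louidor, ``Extreme local extrema of two-dimensional discrete Gaussian free field,'' \emph{Comm. Math. Phys.}, vol.~345, 2016.
\end{thebibliography}

\end{document}
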